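\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\PP}{{\mathcal P}}

\title{Tiling of the Hyperbolic Plane by Congruent Triangles with Small Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goodman-Strauss determined whether a triangle tiles the hyperbolic plane when exactly one combination of its angles adds up to $2\pi$. With several combinations, a triangle may tile although no single combination supports a tiling. We solve the edge-to-edge problem, with any number of combinations, for all triangles whose angles are less than $\frac{\pi}{6}$. Such a triangle tiles if and only if its set of vertex types lies outside four explicit families.

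{\em 2020 MR Subject Classification}: 52C20, 05B45, 51M10.
\end{abstract}

\section{Overview}

Let $T$ be a triangle in the hyperbolic plane $\HH$, with angles $\alpha,\beta,\gamma$. We say that $T$ {\em tiles} if $\HH$ has an edge-to-edge tiling by congruent copies of $T$, mirror images included. A {\em type} of $T$ is a triple $(r,s,t)$ of non-negative integers satisfying
\[
r\alpha+s\beta+t\gamma=2\pi,\qquad r\equiv s\equiv t \pmod 2.
\]
The types form a finite set $V$. If $T$ is scalene, then the numbers of $\alpha,\beta,\gamma$ at any vertex of a tiling form a type. Our result tells from $V$ whether a tiling exists.

\begin{theorem}\label{main}
Suppose $\alpha,\beta,\gamma<\frac{\pi}{6}$. Then $T$ fails to tile if and only if, after a permutation of the three angles, $V$ belongs to one of the following families.
\begin{enumerate}
\item[$E_1$.] Every type has $r\le 2$, and every type with $r=2$ has $st=0$.
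\item[$E_2$.] Exactly one type has $r\ge 3$, it is of the form $(r,1,1)$, and no other type has $s,t\ge 1$.
\item[$E_3$.] Exactly one type has $r\ge 3$, it is of the form $(3,s,1)$, and no type has both $r\ge 1$ and $t\ge 2$.
\item[$E_4$.] $V=\{(4,s,0),(0,s',t)\}$ with $t=4$ or $6$.
\end{enumerate}
\end{theorem}

The empty set belongs to $E_1$. To illustrate the theorem, suppose $V$ has two elements. Then $T$ tiles for $V=\{(3,s,1),(2,0,t)\}$, and does not tile for $V=\{(3,s,1),(0,2,t)\}$. It tiles for $V=\{(4,s,0),(0,s',8)\}$, and does not tile when $8$ is replaced by $6$.

We fix some terminology. The entries $r,s,t$ of a type are the {\em multiplicities} of the angles, and we also write the type as the monomial $\alpha^r\beta^s\gamma^t$. A type is {\em even} or {\em odd} according to its entries. The bound on the angles is assumed from Section \ref{negative} on, and is used through the inequality
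\begin{equation}\label{deg}
r+s+t\ge 13.
\end{equation}
A type is {\em full} if all its entries are $\ge 2$. A type that is not full is {\em wide} if two entries are $\ge 3$, and {\em narrow} otherwise. Up to permutation, a narrow type is $(r,0,0)$, $(r,2,0)$ or $(r,1,1)$, with $r\ge 11$. A type that is not full and has an entry $3$ is a permutation of $(3,s,1)$, with $s\ge 9$.

Every Euclidean triangle tiles the Euclidean plane, and the edge-to-edge tilings of the sphere by congruent triangles were classified by Sommerville \cite{so}, Davies \cite{da}, and Ueno and Agaka \cite{ua}. In $\HH$, Poincar\'e's theorem gives tilings by reflections when the angles are submultiples of $\pi$. Margulis and Mozes \cite{mm} found convex polygons, triangles among them, that tile $\HH$ but never with compact quotient. The closest result to ours is the following (see also the account in \cite[Section 4]{dg}).

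\begin{theorem*}[Goodman-Strauss {\cite[Theorem 6.2]{gs}}]
Suppose $r\alpha+s\beta+t\gamma=2\pi$ has exactly one solution in non-negative integers. Then $T$ tiles if and only if $r,s,t$ are at least $2$ and have the same parity.
\end{theorem*}

This does not decide the triangles that have several types, none of them full. Theorem \ref{main} decides all of these within the angle bound. For general convex polygons, Maiti \cite{ma} showed that the obstruction to tiling $\HH$ may appear only after arbitrarily many layers. In contrast, each of our four obstructions lies within a few tiles of one vertex.

The proof goes as follows. In Section \ref{negative}, we exclude the four families by local arguments. In Section \ref{cells}, we give a way of building tilings from infinite pieces that meet along trees. A tree has no cycle to close up, so the vertices can be completed one at a time. Sections \ref{two} and \ref{three} apply this to sets of two and three types, and Section \ref{end} shows that no other case remains.

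We add two remarks on what is not proved here.

First, the problem remains open for triangles with an angle $\ge\frac{\pi}{6}$. Some bound on the angles is necessary for Theorem \ref{main}, because Proposition \ref{large} gives triangles that do not tile and lie outside the four families.

Second, we only treat edge-to-edge tilings. This is no restriction when no combination of the angles adds up to $\pi$.

\section{Triangles That Do Not Tile}
\label{negative}

We name a side of $T$ by the angles at its ends. Two copies of $T$ can be glued along their $\alpha\beta$-sides in two ways. At a {\em mirror edge}, they are related by the reflection, so that two $\alpha$ meet at one end and two $\beta$ meet at the other. At a {\em turn edge}, they are related by the half turn, so that $\alpha$ and $\beta$ meet at both ends. The same applies to the other two sides.

\subsection{Scalene Triangles}

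In a tiling by a scalene triangle, a side is always glued to a side of the same name. The $r+s$ ends of $\alpha\beta$-sides at a vertex are therefore matched in pairs, which explains the parity condition on types. Moreover, among the $\alpha\beta$-edges at the vertex,
\begin{equation}\label{count}
\#\{\text{edges between two }\beta\}-\#\{\text{edges between two }\alpha\}=\tfrac12(s-r).
\end{equation}

\begin{proposition}\label{scalene}
If $T$ is scalene and $V$ belongs to one of the four families, then $T$ does not tile.
\end{proposition}

\begin{proof}
Assume there is a tiling.

{\em Family $E_1$.} We only use that the types occurring in the tiling satisfy the condition in $E_1$. By \eqref{deg}, a vertex has $s>r$ or $t>r$, and we may assume $s>r$. By \eqref{count}, there is a mirror $\alpha\beta$-edge. At one of its ends, two $\alpha$ share their $\alpha\beta$-sides. Their $\alpha\gamma$-sides must be shared with $\gamma$. So this vertex is $(2,0,t)$, and its $t\ge 12$ corners $\gamma$ are consecutive.

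Among these corners, take two that share a $\beta\gamma$-side and are not next to $\alpha$. Let $T_1,T_2$ be their tiles. The $\alpha\gamma$-side of $T_i$ is a mirror edge. Since no vertex has three $\alpha$, the $\alpha\beta$-side of $T_i$ is a turn edge. Hence the common $\beta$-vertex of $T_1,T_2$ contains the consecutive corners $\alpha,\beta,\beta,\alpha$. This vertex has no further $\alpha$ and no $\gamma$, so the two $\alpha$ share their $\alpha\gamma$-sides. Then the vertex is $(2,2,0)$, contradicting \eqref{deg}.

{\em Family $E_2$.} The types other than $(r,1,1)$ satisfy the condition in $E_1$, so $(r,1,1)$ occurs. At such a vertex, $\beta$ and $\gamma$ share their $\beta\gamma$-sides. The other end of this edge contains $\beta$ and $\gamma$, and is again $(r,1,1)$. Thus a tile on this edge has the only $\beta$ at one end and the only $\gamma$ at the other. All its sides are then turn edges, and its $\alpha$ lies between a $\beta$ and a $\gamma$. The vertex of this $\alpha$ is again $(r,1,1)$, where $\beta$ and $\gamma$ are adjacent. This forces $r=1$, a contradiction.

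{\em Family $E_3$.} As before, $(3,s,1)$ occurs. Consider any mirror $\alpha\beta$-edge. Its $\alpha$-end contains at most three $\alpha$. Therefore one of the two tiles on the edge has a turn edge as its $\alpha\gamma$-side. The $\gamma$-vertex of this tile contains an $\alpha$, and so contains only one $\gamma$. Then the $\beta\gamma$-side of the tile is also a turn edge. Consequently, at the $\beta$-end of the mirror edge, one of the two $\beta$ is next to a $\gamma$.

At a vertex $(3,s,1)$, only one $\beta$ is next to a $\gamma$. So at most one $\alpha\beta$-edge there lies between two $\beta$. This contradicts \eqref{count}, since $s\ge 9$.

{\em Family $E_4$.} No vertex contains both $\alpha$ and $\gamma$. So the corners $\alpha$ at a vertex form pairs sharing $\alpha\gamma$-sides, and so do the corners $\gamma$. At a vertex $(4,s,0)$, the corners $\beta$ form pairs sharing $\beta\gamma$-sides. There are two $\alpha$-pairs and at least five $\beta$-pairs, so three $\beta$-pairs are consecutive. Let $T_1,T_2$ be the tiles of the middle pair, and let $T_i'$ be the tile across the $\alpha\gamma$-side of $T_i$.

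The $\alpha\beta$-side of $T_i$ is a mirror edge, and the two $\alpha$-pairs at its $\alpha$-end meet along it. Hence the $\alpha\beta$-side of $T_i'$ is a turn edge. The $\beta$-vertex of $T_i'$ then contains $\alpha$, and so contains no $\gamma$. Thus the $\beta\gamma$-side of $T_i'$ is a mirror edge.

Now $T_1',T_1,T_2,T_2'$ give two consecutive $\gamma$-pairs at a vertex, and there is another $\gamma$-pair on each side of them. The four pairs are distinct, because the vertex also contains $\beta$. This gives $t\ge 8$, a contradiction.
\end{proof}

\subsection{Isosceles Triangles}

Note that no member of the four families contains a full type.

\begin{proposition}\label{isosceles}
If $T$ is not scalene and tiles, then $V$ belongs to none of the four families.
\end{proposition}

\begin{proof}
If $T$ is equilateral, then $n=\frac{2\pi}{\alpha}\ge 13$ is an integer, and $(2,2,n-4)$ or $(3,3,n-6)$ is a full type.

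Suppose $\alpha=\beta\ne\gamma$. The tiles pair up along their bases into rhombi with angles $2\alpha$ and $\gamma$. If a vertex has $x$ corners $2\alpha$ and $t$ corners $\gamma$, then $V$ contains every $(r,s,t)$ with $r+s=2x$ and $r\equiv t \pmod 2$. Two $2\alpha$ meet at one end of an edge if and only if two $\gamma$ meet at the other. If $x\le 1$ at all vertices, it follows that $t\le x$ at all vertices, contradicting \eqref{deg}. So some vertex has $x\ge 2$. Likewise, some vertex has $t\ge 2$.

Suppose one vertex has $x,t\ge 2$. Then $V$ contains a full type, or contains both $(3,1,t)$ and $(1,3,t)$ with $t\ge 9$. These two types rule out $E_1$. Being both odd, they rule out $E_2$ and $E_4$. In $E_3$, one of them would be the distinguished type, and the other would violate the last condition.

Otherwise, one vertex has $t\le 1$ and $x\ge 6$, and another has $t\ge 11$. Then $V$ has more than two types, and each of $\alpha,\beta$ has multiplicity $\ge 3$ in at least two types. The only remaining possibility is $E_2$ with the distinguished type $(1,1,t)$. It fails because the first vertex gives another type with $r,s\ge 1$.
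\end{proof}

The next example is the only statement below without the angle bound.

\begin{proposition}\label{large}
Suppose $5\alpha+2\beta=\beta+2\gamma=\pi$, with $0<\beta<\frac{\pi}{2}$ and $\frac{\beta}{\pi}$ irrational. Then $V=\{(10,4,0),(0,2,4)\}$, and $T$ does not tile.
\end{proposition}

\begin{proof}
The triangle is hyperbolic and scalene. The only other solution of the angle equation is $(5,3,2)$, which is not a type. In a tiling, all $\alpha\gamma$-edges are mirror edges, and they divide the tiles into pairs. The vertices $(0,2,4)$ show that exactly one tile in each pair has a turn edge as its $\beta\gamma$-side. The $\beta$-vertex of this tile is $(0,2,4)$. So its $\alpha\beta$-side is a mirror edge, and the tile across it also has a turn edge as its $\beta\gamma$-side. This matches the five pairs at a vertex $(10,4,0)$ two by two, which is impossible.
\end{proof}

\section{Cells and Gluing}
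\label{cells}

From now on, surfaces are made by gluing copies of $T$ along sides of the same name. Suppose such a surface is connected, has no boundary, and every vertex has a type in $V$. Then it is a complete hyperbolic surface, and its universal cover is a tiling of $\HH$. So it is enough to construct such a surface.

\subsection{Gluing along Trees}

\begin{definition}
A {\em cell} is a connected surface made from copies of $T$, such that every interior vertex has a type in $V$, and the boundary is a non-empty disjoint union of bi-infinite paths of $\alpha\beta$-sides. We call these paths {\em lines}, and their vertices {\em wedges}. The {\em label} of a wedge is the product of the finitely many corners of the cell at the wedge.
\end{definition}

We often denote a wedge by its label. The most frequent labels are
\[
a=\alpha^2,\qquad b=\beta^2,\qquad \sigma=\alpha\beta\gamma.
\]
An {\em arm} is a directed edge of a line, and its {\em head} is the wedge at which it ends. The {\em arms of a wedge} are the two arms that start there. The {\em successor} $u^+$ of an arm $u$ is the next arm in the same direction.

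Any two arms $u,v$ can be glued head to head, since all have the same length. Their heads then become adjacent wedges at one vertex, with a gap between $u^+$ and $v^+$.

\begin{lemma}\label{glue}
Suppose we have a collection of cells, and a set $\PP$ of unordered pairs of their arms, with the following properties.
\begin{enumerate}
\item Every line has an edge that can be glued to an edge of some line, such that the two resulting pairs of arms, one for each direction, are in $\PP$.
\item For every $\{u,v\}\in\PP$, with heads $p,q$, there are wedges $p_1,\dots,p_k$, where $p_i$ has the arms $u_i,v_i$, such that $pqp_1\cdots p_k\in V$ and
\[
\{u^+,u_1\},\ \{v_1,u_2\},\ \dots,\ \{v_k,v^+\}\in\PP.
\]
Repeated wedges are allowed. For $k=0$, the last condition is $\{u^+,v^+\}\in\PP$.
\end{enumerate}
Then $T$ tiles.
\end{lemma}

\begin{proof}
Take a cell and one of its lines. Glue a new copy of a cell along one edge as in the first property. Complete both ends of this edge as in the second property, using a new copy of a cell for each $p_i$. Each newly glued edge has one incomplete end, and the two arms directed to that end form a pair in $\PP$. So we can continue indefinitely.

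The glued edges form a tree. On each line that meets the tree, the glued part grows in both directions at every step. In the limit these lines are entirely glued, all vertices of the tree are complete, and the other lines of the cells are untouched. We do the same for each untouched line, and repeat. The union is a connected surface without boundary whose vertices have types in $V$.
\end{proof}

We call the second property {\em completing} the pair.

\subsection{Strips}

A {\em fan} of length $k$ consists of $k$ tiles with a common $\gamma$-vertex, the {\em apex}, joined consecutively by mirror edges. Its $\alpha\beta$-sides form the {\em rim}, whose $k-1$ inner vertices are alternately $a$ and $b$. Each of the two remaining sides of the fan is an {\em $a$-end} if it is a $\beta\gamma$-side, and a {\em $b$-end} if it is an $\alpha\gamma$-side. For $k\ge 2$, the name of an end is the label of the nearest inner vertex of the rim. The two ends have the same name if and only if $k$ is even.

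A {\em strip} is a bi-infinite sequence of fans, consecutive ones being joined by turn edges along ends of the same name. It is a cell with two lines. Along a line, we read the inner rim vertices of one fan, the apex of the next fan, the inner rim vertices of the fan after that, and so on. An apex receives one $\beta$ from each $a$-end and one $\alpha$ from each $b$-end. So the labels contributed by a fan of length $k$ are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
length & $k=1$ & $k\ge 3$ odd & $k$ even & $k$ even \\
\hline
rim & & $ab\cdots ab$ & $ab\cdots ba$ & $ba\cdots ab$ \\
\hline
apex & $\sigma$ & $\alpha\beta\gamma^k$ & $\beta^2\gamma^k$ & $\alpha^2\gamma^k$ \\
\hline
\end{tabular}
\end{center}
In the {\em $\sigma$-strip}, all fans have length $1$ and all wedges are $\sigma$. Except in this table and in the definition of a fan, ``apex'' refers to fans of length $\ge 2$.

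If the label of an apex is itself a type, then we may {\em fold} the strip there, by gluing the two arms of the apex to each other. The apex becomes an interior vertex, and its two neighbors merge into one wedge.

Finally, if $(0,0,t)\in V$, then $t$ tiles around a $\gamma$-vertex form the {\em star}. This is a finite polygon whose boundary vertices are alternately $a$ and $b$.

\section{Tilings with Two Types}
\label{two}

Two types form a {\em couple} if neither is full, and each angle has multiplicity $\ge 3$ in one of them. A couple is {\em bad} if, up to permutation of the angles, it is
\begin{equation}\label{bad1}
\{(3,s,1),\,(0,s',t)\},
\end{equation}
or
\begin{equation}\label{bad2}
\{(4,s,0),\,(0,s',t)\}\quad\text{with } t=4\text{ or }6.
\end{equation}
This section proves the following.

\begin{proposition}\label{couple}
If $V$ contains a couple that is not bad, then $T$ tiles.
\end{proposition}

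\subsection{Standard Pairs}

In each construction, $V$ contains a type $W=\sigma^{\epsilon}a^xb^y$, with $\epsilon\in\{0,1\}$, $x\ge 1$ and $y\ge 2$. It also contains a type $Z$ with $t\ge 3$. We call a wedge {\em ordinary} if its label is $a$, $b$ or $\sigma$, and {\em special} otherwise. In all our cells, any two special wedges on a line are separated by a wedge $b$.

An arm $u$ is {\em marked} if the sequence of the heads of $u,u^+,u^{++},\dots$ reaches a special wedge without first reaching a $b$. The definition gives two facts.
\begin{enumerate}
\item[(M1)] The head of an unmarked arm is ordinary. If the successor is marked, then the head is $b$.
\item[(M2)] The head of a marked arm is $a$, $\sigma$, or special. The successor is unmarked exactly when the head is special.
\end{enumerate}
An arm is {\em safe} if its head is $b$, and its successor is unmarked with head $a$. The {\em standard pairs} are
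\begin{itemize}
\item a marked arm and a safe arm;
\item two unmarked arms, such that the product of their heads divides $W$.
\end{itemize}

We check the first property of Lemma \ref{glue} once for all. An edge carries at most one marked arm. Choose an arm $u$ on the edge whose reverse is unmarked. It starts at an ordinary wedge $p$, and forms a standard pair with any safe arm. So we only need a safe arm with unmarked reverse, starting at a wedge $q$ such that $pq$ divides $W$. In Lemmas \ref{long} and \ref{five}, we have $x\ge 2$ and such an arm with $q=a$. In Lemma \ref{weak}, we have such arms with $q=a$ and with $q=\sigma$, and one of them works. Hence it only remains to complete the pairs.

\subsection{Couples without an Entry 3}

\begin{lemma}\label{long}
If $x,y\ge 2$, and $Z=(r',s',t)$ is not full and has $t\ge 7$, then $T$ tiles.
\end{lemma}

\begin{proof}
By exchanging $\alpha$ and $\beta$, we may assume $r'\le s'$, so that $r'\le 1$.

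If $s'\ge 1$, we take the strip in which all fans have length $t$, with $a$-ends when $t$ is even. Then $Z$ is the label of the apex times $b^j$, for some $j\ge 0$. If $j=0$, we fold at all apexes, which produces wedges $a^2$ or $ab$. In this case $t\ge 11$.

If $Z=(0,0,t)$, then $t\ge 14$. We choose two disjoint boundary edges of the star, with exactly two vertices between them on one side. Along these edges we join copies of the star by turn edges into a bi-infinite chain. This produces wedges $ab$.

In every case the cell has five consecutive wedges $b,a,b,a,b$. Call the second one $a_0$ and the third one $b_0$. Their arms are unmarked, and the arm from $a_0$ to $b_0$ is safe. If $\epsilon=1$, we also use the $\sigma$-strip.

Consider a standard pair. If one head is an apex, then the other is $b$, and both successors are unmarked. We complete the vertex to $Z$ by $j-1$ copies of $b_0$.

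Otherwise, we attach a copy of $a_0$ by its safe arm to each marked successor. By (M1) and (M2), the product of the wedges so far divides $\sigma^{\epsilon}a^2b^2$, and the two free arms are unmarked. We complete the vertex to $W$ by copies of $a_0$, $b_0$ and $\sigma$, in any order.

Since $x,y\ge 2$, two unmarked arms form a standard pair unless both heads are $\sigma$. This does not happen in the completions, because such arms would start at two wedges $\sigma$ at the same vertex.
\end{proof}

\begin{lemma}\label{five}
If $W=(5,s,1)$ and $Z=(r',s',t)$, with $r'\le 1$ and $4\le t\le 6$, then $T$ tiles.
\end{lemma}

\begin{proof}
We have $W=\sigma a^2b^y$ with $y\ge 3$. Take the strip with one fan of length $t$, having an $a$-end, and all other fans of length $1$. Its lines are
\[
\cdots\sigma\,\sigma\,a\,b\,a\cdots\sigma\,\sigma\cdots,
\qquad
\cdots\sigma\,\sigma\,(\text{apex})\,\sigma\,\sigma\cdots.
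\]
The type $Z$ is the label of the apex times $b^j$, with $j\ge 3$. The marked arms are the arms of the second line directed toward the apex. Let $\sigma_0,a_0,b_0$ be the consecutive wedges $\sigma,a,b$ displayed in the first line. The arm from $a_0$ to $b_0$ is safe, and both arms of $b_0$ have head $a$.

If a head of a standard pair is the apex, then we complete the vertex to $Z$ by copies of $b_0$. Otherwise at most one successor is marked, and when one is marked the two heads are $\sigma$ and $b$. Start from the marked successor, or from either one if none is marked. Attach in turn the copies of $a_0$ and then of $\sigma_0$ that are missing from $W$, each by the arm whose head is not $\sigma$. Finish with the missing copies of $b_0$, of which there is at least one. No two arms with head $\sigma$ meet, so all the new pairs are standard.
\end{proof}

\begin{lemma}\label{six}
If $W=(6,s,0)$ and $Z=(0,s',6)$, then $T$ tiles.
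\end{lemma}

\begin{proof}
We have $W=a^3b^y$ and $Z=\beta^2\gamma^6b^j$, with $y\ge 4$ and $j\ge 3$. Take the strip of fans of length $6$ with $a$-ends. Its lines have the period $(\text{apex})\,a\,b\,a\,b\,a$. Let $a_0$ be the middle wedge of a rim, and let $b_0$ be a neighbor of $a_0$. The arms of $a_0$ are unmarked. Every wedge $b$ has one unmarked arm, and one marked arm with head $a$.

Here we use a different set $\PP$. An arm whose head is an apex is paired with the arms of $a_0$. Any two other arms are paired, provided that at most one is marked. The edge $a_0b_0$ of any rim, glued to a copy of itself, gives the first property of Lemma \ref{glue}.

Suppose one head of a pair is an apex. Its successor is unmarked, and the other head is a $b$ with marked successor. We complete the vertex to $Z$ by a row of $j-1$ copies of $b_0$, all facing the same way, so that every marked arm meets an unmarked one.

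Suppose neither head is an apex. At most one head is an $a$ with marked successor. Attach $a_0$ to each marked successor. The vertex now has at most three wedges $a$, and its free arms are unmarked. We complete it to $W$ by copies of $a_0$, followed by a row of copies of $b_0$ all facing the same way.
\end{proof}

\subsection{Couples with an Entry 3}

\begin{lemma}\label{weak}
Suppose $W=(3,s,1)$, and $Z$ is $(1,s',t)$ with $t\ge 5$, or $(2,0,t)$, or $(3,1,t)$. Then $T$ tiles.
\end{lemma}

\begin{proof}
We have $W=\sigma ab^y$ with $y\ge 4$. Two unmarked arms form a standard pair unless their heads are both $a$ or both $\sigma$. We use one of the following cells. All fans not mentioned have length $1$.
\begin{itemize}
\item $Z=(1,s',t)$ with $s'\ge 3$. Take the strip with one fan of length $t$. The only special wedge is the apex, and $Z$ is its label times $b^j$, with $j\ge 1$.
\item $Z=(1,1,t)$. Take the strip with two consecutive fans of length $t$, joined along $a$-ends, and fold at both apexes. Each line has one special wedge, labeled $a\sigma$.
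\item $Z=(2,0,t)$. Take the strip with two consecutive fans of length $t$ having $b$-ends, and fold at both apexes. Each line has one special wedge, labeled $b\sigma$.
\item $Z=(3,1,t)$. Take copies $S_0,S_1,\dots$ of the strip with one fan of length $t$. Glue the two arms of the apex of $S_i$ to the two arms of a wedge $a$ of $S_{i+1}$ that lies between two $b$. This creates interior vertices of type $Z$. The line of $S_0$ containing the rim is unchanged. Each other line has one special wedge, labeled $b\sigma$.
\end{itemize}
In each cell, we find six consecutive wedges $\sigma,\sigma,b,a,b,a$ at a $b$-end of a long fan. Call the middle four $\sigma_0,b_1,a_0,b_0$. All their arms are unmarked, and have the following heads.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
wedge & $\sigma_0$ & $b_1$ & $a_0$ & $b_0$ \\
\hline
heads & $\sigma,b$ & $\sigma,a$ & $b,b$ & $a,a$ \\
\hline
\end{tabular}
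\end{center}
The arms from $\sigma_0$ to $b_1$ and from $a_0$ to $b_0$ are safe.

We claim that a gap between two unmarked arms, whose heads are not both $a$, can be filled by any positive number of wedges $b$. Indeed, start from an arm whose head is not $a$, and attach copies of $b_1$ in turn, each by its arm with head $a$. If the arm on the other side of the gap has head $\sigma$, replace the last $b_1$ by $b_0$.

Now consider a standard pair. If one head is the apex, then the two successors are unmarked, with heads $\sigma$ and $a$. They form a standard pair, which settles $j=1$. The claim settles $j\ge 2$.

Otherwise the product of the two heads divides $W$. By (M1) and (M2), the number of marked successors is at most the number of the factors $a,\sigma$ of $W$ that are still missing. We supply the missing factors by attaching $a_0$ and $\sigma_0$ by their safe arms, at most one to each successor, and to the marked successors first. The two free arms are then unmarked.

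If we attached a wedge, then its free arm does not have head $a$. If we attached none, then one head of the pair is $a$ or $a\sigma$, and in our cells such a wedge has no neighbor labeled $a$. In both cases the claim applies. At most two factors $b$ are present so far, so the claim completes the vertex to $W$.
\end{proof}

The last construction does not use Lemma \ref{glue}. We stack strips, each produced from the previous one, as in the production systems of Goodman-Strauss \cite{gs}.

\begin{lemma}\label{stack}
If $V$ contains $(3,1,t)$ and $(1,3,t')$, then $T$ tiles.
\end{lemma}

\begin{proof}
The two types factor as
\[
a\cdot\alpha\beta\gamma^{t}=\sigma\cdot\alpha^2\gamma^{t-1},
\qquad
b\cdot\alpha\beta\gamma^{t'}=\sigma\cdot\beta^2\gamma^{t'-1}.
\]
Let $L$ be a line with ordinary wedges only. We form a strip with one long fan for each wedge of $L$, and one fan of length $1$ between consecutive long fans. For a wedge $a$, the long fan has length $t$. For a wedge $b$, it has length $t'$. For a wedge $\sigma$, it has either length $t-1$ and $b$-ends, or length $t'-1$ and $a$-ends. For each wedge, we are free to prescribe the name of one end of the fan. Therefore the strip can be assembled from any one fan outward.

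One line of this strip consists of the apexes of the long fans. Gluing it to $L$ completes all vertices on $L$. The other line consists of rim vertices and wedges $\sigma$, so we can repeat the process.

Starting from the $\sigma$-strip, we get a half infinite stack of strips. It contains tiles arbitrarily far from its boundary, and so gives edge-to-edge patches covering arbitrarily large disks around a fixed tile of $\HH$. For each radius there are only finitely many such patches, and K\H{o}nig's lemma gives a tiling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{couple}]
Suppose a type in the couple has an entry $3$. We may assume it is $W=(3,s,1)$. The other type is $Z=(r',s',t)$, with $t\ge 3$, and $r'\ge 1$ since the couple is not bad.

If $r'=1$, we apply Lemma \ref{weak} for $t\ge 5$. For $t=3$, we apply Lemma \ref{stack} with $\beta$ and $\gamma$ exchanged. If $r'=2$ or $3$, then $Z=(2,0,t)$ or $(3,1,t)$, and Lemma \ref{weak} applies. If $r'\ge 4$, then $s'\le 1$, and we exchange the roles of the two types. Since $s\ge 9$, Lemma \ref{long} applies for $t\ge 4$, and the first case of Lemma \ref{weak} applies for $t=3$.

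Suppose no entry is $3$. We may assume $W=(r,s,\epsilon)$ with $r,s\ge 4$ and $\epsilon\le 1$, and $Z=(r',s',t)$ with $t\ge 4$. If $t\ge 7$, we apply Lemma \ref{long}. If $t\le 6$, then by \eqref{deg} we may assume $r'\le 1$ and $s'\ge 7$. The roles of the two types are now interchanged by exchanging $\alpha$ and $\gamma$. So Lemma \ref{long} also covers $r\ge 7$, and we are left with $r,t\in\{4,5,6\}$. If one of them is $5$, we apply Lemma \ref{five}. If both are $6$, we apply Lemma \ref{six}. The other couples are bad.
\end{proof}

\section{Tilings with Three Types}
\label{three}

\begin{proposition}\label{triple}
Suppose $V$ contains types $A,B,Z$ in which $\alpha,\beta,\gamma$, respectively, have multiplicity $\ge 3$. Then $T$ tiles in each of the following cases.
\begin{enumerate}
\item All three types are narrow, and the number of odd ones is not $1$.
\item All three types are narrow, $Z=(1,1,t)$, $A=(r,2,0)$, and $B$ is even.
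\item $B=(3,s,1)$, $A$ is narrow, and $Z=(0,0,t)$ or $(0,2,t)$.
\item $B=(3,s,1)$, $A=(r,3,1)$, and $Z=(0,0,t)$.
\end{enumerate}
\end{proposition}

\subsection{Alternating Cells}

A cell is {\em alternating} if the wedges on each line are alternately designated $A$-wedges and $B$-wedges, such that every $a$ is an $A$-wedge and every $b$ is a $B$-wedge. A wedge is {\em insulated} if both its neighbors are labeled $a$, or both are labeled $b$.

\begin{lemma}\label{alternate}
Consider a collection of alternating cells. Suppose that for every $A$-wedge $p$, the type $A$ is $pa$ times a non-empty product of labels of insulated $A$-wedges. Suppose the same holds with $B,b$ in place of $A,a$. Then $T$ tiles.
\end{lemma}

\begin{proof}
Let $\PP$ consist of the pairs of arms whose heads are both $A$-wedges or both $B$-wedges, at least one head being $a$ or $b$. We complete a pair by the insulated wedges in the hypothesis. Every new pair contains an arm of an insulated wedge, and so is in $\PP$.

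For the first property of Lemma \ref{glue}, we use an edge joining a wedge $a$ to a wedge $b$. It can be glued to any edge of any line, with $a$ at the $A$-wedge. We include the existence of such an edge in the hypothesis; it is evident in all the collections below.
\end{proof}

We factor the possible types $A$ as $da^k$, and call $d$ the {\em defect} of $A$. The bounds on $k$ come from \eqref{deg}.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$A$ & $(r,0,0)$ & $(r,2,0)$ & $(r,0,2)$ & $(r,1,1)$ & $(r,3,1)$ \\
\hline
$d$ & $1$ & $a^2b$ & $\alpha^2\gamma^2$ & $\sigma a$ & $\sigma a^2b$ \\
\hline
$k\ge$ & $7$ & $4$ & $5$ & $4$ & $2$ \\
\hline
\end{tabular}
\end{center}
By the table, the condition on $A$ in Lemma \ref{alternate} follows from
\begin{enumerate}
\item[$(*)$] There is an insulated wedge $a$, and an insulated $A$-wedge $d$ if $d\ne 1$. Every $A$-wedge is $a$ or $d$, or possibly $a^2$ when $A$ is narrow.
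\end{enumerate}
The same applies to $B$, with $\alpha$ and $\beta$ exchanged.

For each narrow $Z$, we construct alternating {\em basic pieces}. Each of them contains at least nine consecutive wedges that are alternately $a$ and $b$.
\begin{enumerate}
\item[(F1)] For $Z=(0,0,t)$, take the star. This is the only basic piece that is not a cell.
\item[(F2)] For $Z=(0,2,t)$, take the strip of fans of length $t$ with $a$-ends, folded at all apexes. Its wedges are $a,b,a^2$.
\item[(F3)] For $Z=(1,1,t)$, join four fans of lengths $t,1,t,1$ cyclically, in the same way as in a strip. One boundary circle consists of two edges between the two apexes, and we glue these edges together. We get a polygon with two interior vertices $Z$, whose boundary reads $\sigma ab\cdots ab$ twice. Join copies of the polygon into a bi-infinite chain, by turn edges along the edges from $\sigma$ to $a$. The wedges are $a$, $b$, and insulated $A$-wedges $\sigma a$.
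\item[(F4)] For $Z=(1,1,t)$, take the strip of fans of length $t$, folded at all apexes. Each resulting wedge $ab$ lies between an $a$ and a $b$. Along every edge from $a$ to $ab$, attach a new copy of the folded strip along an edge of the same kind, with $a$ meeting $ab$ at both ends. Continue in the same way with the new copies. The wedges are $a$, $b$, and insulated $A$-wedges $a^2b$.
\end{enumerate}

The remaining defects are supplied by the following alternating cells. In (D2) and (D3), $F$ is any basic piece, in which we fix five consecutive wedges $b',a_1,b_0,a_2,b''$, labeled $b,a,b,a,b$.
\begin{enumerate}
\item[(D1)] The strip of fans of length $2$ with $b$-ends has wedges $b$ and insulated $A$-wedges $\alpha^2\gamma^2$.
\item[(D2)] Take copies $F_i$ of $F$, for $i\in{\mathbb Z}$. Glue the edge $b_0a_2$ of $F_i$ to the edge $a_1b_0$ of $F_{i+1}$, with $b_0$ meeting $a_1$. The merged wedges are insulated $A$-wedges $a^2b$.
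\item[(D3)] To every boundary edge of a $\sigma$-strip, attach a copy of $F$ along $a_1b_0$, all in the same direction along each line. To each copy, attach another copy along $b_0a_2$, with $b_0$ meeting $a_2$ at both ends. Attach a new $\sigma$-strip to the edge $a_1b_0$ of each of the latter copies, and continue. Each $\sigma$ merges with one $a_1$, one $b_0$ and one $a_2$. The merged wedges are insulated $A$-wedges $\sigma a^2b$.
\end{enumerate}
In (D2) and (D3), the neighbors of a merged wedge are copies of $b'$ and $b''$, and all other wedges come unchanged from $F$. These surfaces are simply connected and not compact, so their boundary components are lines even when $F$ is the star. Every construction also has a {\em mirror version}, obtained by exchanging $\alpha$ and $\beta$.

\subsection{Proof of Proposition \ref{triple}}

{\em Case 1.} If the types are $(r,0,0),(0,s,0),(0,0,t)$, then $T$ tiles by reflections. If all types are even and not of this form, we may assume $Z=(0,2,t)$. We take (F2), together with those of (D1), (D2) and their mirror versions that supply the defects of $A$ and $B$. Then $(*)$ holds for $A$ and $B$.

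If at least two types are odd, we may assume $Z=(1,1,t)$ and $A=(r,1,1)$. We take (F3), which supplies the defect of $A$. If $B$ has a defect other than $1$, then it is supplied by the mirror version of (F3), (D1) or (D2).

{\em Case 2.} We take (F4), which supplies the defect of $A$. If needed, we add the mirror version of (D1) or (D2) for $B$.

{\em Case 3.} Suppose $A$ is even. Let $F$ be (F1) or (F2), according to $Z$. We take the mirror version of (D3), built from $F$, which supplies the defect $\sigma ab^2$ of $B$. If needed, we add (D1) or (D2) for $A$. No wedge $b^2$ occurs, so $(*)$ holds for $A$ and $B$.

Suppose $A=(r,1,1)$. After exchanging $\alpha$ and $\gamma$ and renaming the types, we have $Z=(1,1,t)$, $A=(r,0,0)$ or $(r,2,0)$, and
\[
B=(1,s,3)=\sigma b\cdot\beta^2\gamma^2\cdot b^k,\qquad k\ge 2.
\]
We take the mirror versions of (F3) and (D1), and add (D2) if $A=(r,2,0)$. Then $(*)$ holds for $A$. The $B$-wedges are $b,\sigma b,\beta^2\gamma^2$, and each of the three labels occurs on an insulated wedge. The factorization of $B$ gives the condition of Lemma \ref{alternate} directly.

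{\em Case 4.} We take (D3) and its mirror version, both built from the star. No wedge $a^2$ or $b^2$ occurs, so $(*)$ holds for $A$ and $B$. \qed

\section{Proof of Theorem \ref{main}}
\label{end}

By Propositions \ref{scalene} and \ref{isosceles}, the four families do not tile. Suppose $V$ belongs to none of them.

Suppose $V$ contains a full type. The hyperbolic triangles with this type form an open subset of a plane in the space of angles. Outside countably many lines, they are scalene and satisfy no other angle equation. By Goodman-Strauss's theorem, one of them tiles, with all vertices of the given type. Gluing copies of $T$ in the same pattern shows that $T$ tiles.

So we assume that no type is full. By Proposition \ref{couple}, we also assume that every couple in $V$ is bad. Since $V$ is not in $E_1$, each angle has multiplicity $\ge 3$ in some type.

We will use one arithmetic fact. Suppose $(r,s,t)$ is an integer combination of types, with coefficients adding up to $1$. Then we cannot have
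\begin{equation}\label{comb}
r\ge 2,\qquad t\ge 2,\qquad r+t\le 10.
\end{equation}
Indeed, the combination satisfies the angle equation and the parity condition. Under \eqref{comb}, we get $s\beta>2\pi-\frac{10\pi}{6}$ and hence $s>2$, so the combination would be a full type. Below, $*$ denotes an entry that we do not need.

\medskip
{\em Case 1: All types are narrow.} Choose types $A,B,Z$ in which $\alpha,\beta,\gamma$, respectively, have multiplicity $\ge 3$. By Proposition \ref{triple}(1), we may assume that only $Z=(1,1,t)$ is odd. Since $V$ is not in $E_2$, there is another type with $t\ge 3$, or another type with $r,s\ge 1$.

In the first case, the new type is even, and we use it in place of $Z$ in Proposition \ref{triple}(1). In the second case, up to exchanging $\alpha$ and $\beta$, the new type is $(r,1,1)$ or $(r,2,0)$. We use it in place of $A$ in Proposition \ref{triple}(1) or (2).

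\medskip
{\em Case 2: Some type has an entry $3$.} We may assume $W=(3,s,1)\in V$. Every type with $t\ge 3$ forms a couple with $W$. The couple is bad, so the type has $r=0$. Fix one such type $Z=(0,s',t)$.

Since $V$ is not in $E_3$, there is a type $U\ne W$ with $r\ge 3$, or with $r\ge 1$ and $t\ge 2$. By the previous paragraph, $\gamma$ has multiplicity $\le 2$ in $U$. So the second alternative means $U=(r,0,2)$ with $r\ge 12$. Moreover, $W$ is the only type of the form $(3,*,1)$. Therefore $U$ has $r\ge 4$.

If $U$ is narrow, then $Z$ is narrow, since otherwise $\{U,Z\}$ is a couple that is not bad. Then Proposition \ref{triple}(3) applies.

If $U$ is wide, then $\{U,Z\}$ is a bad couple. If it is of the kind \eqref{bad1}, then $U=(r,3,1)$ and $Z=(0,0,t)$, and Proposition \ref{triple}(4) applies. If it is of the kind \eqref{bad2}, then either $U=(4,*,0)$, or $U=(6,*,0)$ and $t=4$. We get $2W-U=(2,*,2)$ or $U+Z-W=(3,*,3)$, and both are excluded by \eqref{comb}.

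\medskip
{\em Case 3: Some type is wide, and no type has an entry $3$.} A wide type belongs to a couple, and all couples are of the kind \eqref{bad2}. So we may assume that $V$ contains $W=(4,s,0)$ and $Z=(0,s',t)$, with $t=4$ or $6$. By \eqref{deg}, we have $s,s'\ge 8$. Since $V$ is not in $E_4$, it contains a third type $U=(r_1,*,t_1)$.

If $r_1\ge 4$, then $\{U,Z\}$ is a couple of the kind \eqref{bad2}. Hence $U=(6,*,0)$, and $Z+U-W=(2,*,t)$.

If $t_1\ge 4$, then $\{U,W\}$ is a couple of the kind \eqref{bad2}. Hence $U=(0,*,t_1)$ with $\{t,t_1\}=\{4,6\}$, and one of $W\pm(Z-U)$ is $(4,*,2)$.

If $r_1,t_1\le 2$, then $W+Z-U=(4-r_1,*,t-t_1)$.

All three combinations satisfy \eqref{comb}, so this case does not occur. This completes the proof. \qed

\begin{thebibliography}{9}

\bibitem{da}
H.~L.~Davies.
Packings of spherical triangles and tetrahedra.
In {\em Proceedings of the Colloquium on Convexity (Copenhagen, 1965)}, 42--51, 1967.

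\bibitem{dg}
L.~Di Giosia, J.~Habib, J.~Hirsch, L.~Kenigsberg, K.~Li, D.~Pittman, J.~Petty, C.~Xue, W.~Zhu.
Optimal monohedral tilings of hyperbolic surfaces.
arXiv:1911.04476, 2019.

\bibitem{gs}
C.~Goodman-Strauss.
Regular production systems and triangle tilings.
{\em Theoret. Comput. Sci.}, 410:1534--1549, 2009.

\bibitem{ma}
A.~Maiti.
Unboundedness of the Heesch number for hyperbolic convex monotiles.
arXiv:2603.27827, 2026.

\bibitem{mm}
G.~A.~Margulis, S.~Mozes.
Aperiodic tilings of the hyperbolic plane by convex polygons.
{\em Israel J. Math.}, 107:319--325, 1998.

\bibitem{so}
D.~M.~Y.~Sommerville.
Division of space by congruent triangles and tetrahedra.
{\em Proc. Roy. Soc. Edinburgh}, 43:85--116, 1923.

\bibitem{ua}
Y.~Ueno, Y.~Agaka.
Classification of tilings of the 2-dimensional sphere by congruent triangles.
{\em Hiroshima Math. J.}, 32:463--540, 2002.

\end{thebibliography}

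\end{document}
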